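\documentclass{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\cc}{\mathbb{C}}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\sh}{\mathcal}
\newcommand{\Pn}{\overline{P}_n}
\newcommand{\Qn}{\overline{Q}_n}

\begin{document}

\title[Screens and small resolutions]{Screens and small resolutions of moduli spaces of scaled curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Zahariuc's theorem that two wonderful models of arrangements in $\pp^{n-1}$ are small resolutions of the space $\Qn$ of stable scaled marked lines and of the space $\Pn$ of stable marked $\mathbb{G}_a$-rational trees. The morphisms come from Zariski's Main Theorem, so no family of curves has to be constructed. The same argument determines the exceptional loci.
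\end{abstract}

\maketitle

\section{Introduction}

\subsection{Statement of the results}
Varieties are complex and integral, points are closed, and $[n]=\{1,\ldots,n\}$ with $n\geq 2$.

Configurations of $n$ points on a line up to translation form the space $\cc^n/\cc$. It is compactified by the moduli space $\Pn$ of stable marked $\mathbb{G}_a$-rational trees \cite{Za21}. The open subset $\mathrm{F}(n,\cc)/\cc$ where the points are distinct has an older compactification, the moduli space $\Qn$ of stable scaled marked lines of Ziltener and Ma'u--Woodward \cite{Zi14,MW10}. Zahariuc \cite{Za22} found a \emph{small resolution} of each, that is, a proper birational morphism from a smooth variety which is a local isomorphism outside a subset of codimension at least $2$ in the source.

The sources are defined as follows. On $\pp^{n-1}$, put $t=(X_1+\cdots+X_n)/n$ and $H=\{t=0\}$. For a partition $\rho$ of $[n]$ with at least two blocks, and for $S\subseteq[n]$ with $|S|\geq2$, let
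\[
H_\rho=\{t=0,\ X_i=X_j \text{ for } i\sim_\rho j\},\qquad
\Delta_S=\{X_i=X_j\text{ for } i,j\in S\}.
\]
Let $W_n$ be the De Concini--Procesi wonderful model of the subspaces $H_\rho$, and $W'_n$ that of the subspaces $H_\rho$ and $\Delta_S$ together. They compactify $\cc^n/\cc$ and $\mathrm{F}(n,\cc)/\cc$ respectively. Our purpose is to reprove the two main results of \cite{Za22}.

\begin{theorem}[Zahariuc]\label{thm:P}
For $n\geq4$, the identity of $\cc^n/\cc$ extends to a small resolution $\gamma:W_n\to\Pn$, which is not an isomorphism.
\end{theorem}

\begin{theorem}[Zahariuc]\label{thm:Q}
For $n\geq4$, the identity of $\mathrm{F}(n,\cc)/\cc$ extends to a small resolution $\eta:W'_n\to\Qn$, which is not an isomorphism.
\end{theorem}

The proof also shows that the two maps are isomorphisms for $n\leq 3$, and it identifies their exceptional loci for all $n$ (Propositions \ref{prop:iso} and \ref{prop:fibers}).

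\subsection{Screens and outline of proof}
In \cite{Za22}, $\gamma$ and $\eta$ are the classifying morphisms of families of curves. Building these families takes most of that paper. One constructs polydiagonal degenerations and their universal families, carries a scaling through a long sequence of blowups, contracts the unstable components, and descends the scaling. Smallness is then deduced from dimension counts on strata and the normality of the targets.

We use instead the family which the moduli space already carries. Each component of a stable curve shows a configuration of points, which we record as a point of a projective space and call its \emph{screen}. Two facts about screens drive the proof.
\begin{itemize}
\item A curve can be rebuilt from its screens, starting at the root, and each screen says which ones to consult next (Lemma \ref{lem:rebuild}).
\item Each screen is the value of a rational map on the moduli space which is regular at the given curve. This map is one of the linear projections which define the wonderful model (Proposition \ref{prop:regular}).
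\end{itemize}
It follows that the closure of the graph of the identity projects bijectively to the wonderful model, and so is the graph of a morphism. The second fact also provides a local inverse away from the singular locus of the total transform of $H$. That divisor is reduced, which gives smallness. The two theorems are proved together, and neither the normality of the moduli spaces nor any result of \cite{Za22} is used.

Several of the ingredients are borrowed. Screens are due to Fulton and MacPherson \cite{FM94}. Ma'u and Woodward \cite{MW10} distinguish scaled curves by differences of marked points and their ratios, and these coordinates are studied further in \cite{IKLPR23}; Lemma \ref{lem:rebuild} is a variant of that idea. Collapsing a family of rational curves onto one component is a standard device in the theory of $\overline{M}_{0,n}$ \cite{Kn83,Ka93}. The closest work after \cite{Za22} is that of Robotis \cite{Ro24}, who identifies $W_n$ with the space of multiscale lines of \cite{HLR25}, and Zahariuc's morphism $\gamma$ with a forgetful map. The set over which $\gamma$ has nontrivial fibers was announced in \cite[\S2.3]{Za22}, and it can also be read from Robotis's description.

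\subsection*{Structure of the paper}
\begin{itemize}
\item[\S\ref{sec:spaces}] recalls the four spaces and states what is quoted about them.
\item[\S\ref{sec:screens}] proves the two facts about screens.
\item[\S\ref{sec:resolutions}] deduces the theorems.
\end{itemize}

\section{Review of the spaces}\label{sec:spaces}

We treat two cases in parallel, with the following notation.
\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{c|c|c|c}
 & $M$ & $W$ & $\Omega$\\ \hline
Case P & $\Pn$ & $W_n$ & $\cc^n/\cc$\\
Case Q & $\Qn$ & $W'_n$ & $\mathrm{F}(n,\cc)/\cc$
\end{tabular}
\end{center}
If $z_1,\ldots,z_n$ are the coordinates on $\cc^n$, then $z_{ij}=z_i-z_j$ is a regular function on $\Omega$. Tuples indexed by pairs $i,j$ always run over $i<j$.

\subsection{The moduli spaces $\Pn$ and $\Qn$}
Let $C$ be a connected projective nodal curve of arithmetic genus $0$, with smooth points $x_1,\ldots,x_n,x_\infty$ such that $x_i\neq x_\infty$ for $i\in[n]$. The component containing $x_\infty$ is the root of the dual tree, so we may speak of the children and ancestors of a component. For a component $Y$, let $r_Y:C\to Y$ be the retraction which collapses the other components, and put $\infty_Y=r_Y(x_\infty)$. A \emph{coordinate} on $Y$ is an isomorphism $y:Y\to\pp^1$ with $y(\infty_Y)=\infty$.

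A \emph{scaling} is a section $\sigma$ of $\pp(\omega_C\oplus\sh O_C)$, thought of as a section of $\omega_C$ which may take the value $\infty$. The data $(C,x_1,\ldots,x_n,x_\infty,\sigma)$ is a \emph{stable curve} if the following hold.
\begin{enumerate}[label=(C\arabic*)]
\item\label{C1} On each component $Y$ with coordinate $y$, we have $\sigma=\lambda\,dy$ away from $\infty_Y$ and the nodes, for a constant $\lambda\in\cc\cup\{\infty\}$. We say that $Y$ has \emph{infinite}, \emph{finite} or \emph{zero scaling} according as $\lambda=\infty$, $\lambda\in\cc^*$ or $\lambda=0$.
\item\label{C2} The path from $x_\infty$ to any $x_i$ contains exactly one component of finite scaling. The components before it have infinite scaling, and those after it have zero scaling.
\item\label{C3} Each $Y\setminus\{\infty_Y\}$ contains a special point (a node or marked point), and contains at least two unless $Y$ has finite scaling.
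\item\label{C4} In Case P, no component has zero scaling. In Case Q, the $x_i$ are distinct.
\end{enumerate}
In Case P, the usual description is in terms of the vector field $1/\sigma$.

We quote only the existence of the moduli spaces, in the following form. See \cite[Theorem 1.3]{Za21} for $\Pn$, and \cite[\S10]{MW10}, \cite[Example 4.2(d)]{Wo15}, \cite[\S2]{GSW17} for $\Qn$.
\begin{enumerate}[label=(M\arabic*)]
\item\label{M1} $M$ is a projective variety. It carries a flat proper family of nodal curves $\pi:\sh C\to M$ with sections $x_1,\ldots,x_n,x_\infty$, and a section $\sigma$ of $\pp(\omega_{\sh C/M}\oplus\sh O_{\sh C})$. Taking fibers $m\mapsto C_m$ is a bijection from points of $M$ to isomorphism classes of stable curves.
\item\label{M2} The smooth curves form an open subset of $M$ isomorphic to $\Omega$, and the fiber over $(z_1,\ldots,z_n)$ is $(\pp^1,z_1,\ldots,z_n,\infty,dz)$.
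\end{enumerate}

\subsection{The wonderful models as graph closures}
We identify $\pp^{n-1}\setminus H$ with $\cc^n/\cc$ by $z_i=X_i/t$. For any partition $\rho$ of $[n]$, and in Case Q for any $S\subseteq [n]$ with $|S|\geq2$, define maps from $\Omega$ to projective spaces by
\[
f_\rho=[\,1:(z_{ij})_{i\sim_\rho j}\,],\qquad g_S=[\,(z_{ij})_{i,j\in S}\,].
\]
For nonempty $S$, we write $f_S=[\,1:(z_{ij})_{i,j\in S}\,]$. This is $f_\rho$ for the partition into $S$ and singletons. Up to linear embeddings, $f_{[n]}$ is the inclusion of $\Omega$ in $\pp^{n-1}$, every other $f_\rho$ is the projection from $H_\rho$, and $g_S$ is the projection from $\Delta_S$.

Both collections of subspaces are building sets. Indeed, a nonempty intersection of members is either some $H_\rho$, or the transverse intersection of the $\Delta_S$ for a family of disjoint sets $S$. The definition and basic theorem of wonderful models (\cite{DP95}, \cite[Theorems 1.2 and 1.3]{Li09}) therefore read as follows.
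\begin{enumerate}[label=(W\arabic*)]
\item\label{W1} $W$ is the closure of $\Omega$, embedded in a product of projective spaces by all the $f_\rho$ and, in Case Q, all the $g_S$.
\item\label{W2} $W$ is smooth. The morphism $\beta:W\to\pp^{n-1}$ given by $f_{[n]}$ is obtained by blowing up the proper transforms of the given subspaces in order of increasing dimension.
\end{enumerate}
We regard $f_\rho$ and $g_S$ both as morphisms on $W$ and as rational maps on $M$.

\begin{lemma}\label{lem:reduced}
The divisor $\beta^*H$ is reduced.
\end{lemma}

\begin{proof}
A general point of a subspace $L$ in \ref{W2} is untouched by the blowups which precede that of $L$. So the divisor created by $L$ appears in $\beta^*H$ with coefficient $\operatorname{mult}_LH\leq1$.
\end{proof}

\section{Screens}\label{sec:screens}

\subsection{The screens of a stable curve}
Let $Y$ be a component of a stable curve, with $y$ and $\lambda$ as in \ref{C1}. Let
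\[
S_Y=\{i\in[n]: r_Y(x_i)\neq\infty_Y\}
\]
be the set of markings on $Y$ and its descendants. For $i,j\in S_Y$, put $y_i=y(r_Y(x_i))\in\cc$ and $y_{ij}=y_i-y_j$. We say that $Y$ \emph{separates} $i$ and $j$ if $i,j\in S_Y$ and $y_{ij}\neq0$.

By \ref{C3}, every component without children carries one of $x_1,\ldots,x_n$. Hence the points $r_Y(x_i)$, $i\in S_Y$, are exactly the special points of $Y\setminus\{\infty_Y\}$. In particular, a component of infinite or zero scaling separates some pair, and the next definition makes sense.

\begin{definition}\label{def:screen}
The \emph{screen} $s_Y$ and the \emph{screen map} $\phi_Y$ of $Y$ are
\[
\begin{aligned}
s_Y&=[\,\lambda^{-1}:(y_{ij})_{i,j\in S_Y}\,], &\quad \phi_Y&=f_{S_Y} &\quad&\text{if }\lambda\neq0,\\
s_Y&=[\,(y_{ij})_{i,j\in S_Y}\,], & \phi_Y&=g_{S_Y} &&\text{if }\lambda=0,
\end{aligned}
\]
where $\infty^{-1}=0$. A point $w\in W$ \emph{matches} $m\in M$ if $\phi_Y(w)=s_Y$ for every component $Y$ of $C_m$.
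\end{definition}

Replacing $y$ by $ay+b$ multiplies $\lambda^{-1}$ and all the $y_{ij}$ by $a$. Thus $s_Y$ does not depend on the coordinate. Conversely, $s_Y$ determines $Y$ up to isomorphism, together with its scaling and the points $\infty_Y$ and $r_Y(x_i)$.

\begin{lemma}\label{lem:rebuild}
A point $w\in W$ matches at most one point of $M$.
\end{lemma}

\begin{proof}
Suppose that $w$ matches $m$. We rebuild $C_m$ from $w$ one component at a time. Assume that, for some component $Y$, we know $S_Y$ and whether the scaling is zero. This holds for the root, which has $S_Y=[n]$ and nonzero scaling. Then we know $\phi_Y$, hence $s_Y=\phi_Y(w)$, hence $Y$ with its scaling and the points $r_Y(x_i)$.

Let $q$ be a special point of $Y\setminus\{\infty_Y\}$, and let $B=\{i:r_Y(x_i)=q\}$. Conditions \ref{C2}--\ref{C4} decide what lies at $q$.
\begin{itemize}
\item If $Y$ has infinite scaling, then $q$ is a node, and the child attached there has nonzero scaling.
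\item If $Y$ has finite or zero scaling, we are in Case Q, and $|B|\geq2$, then $q$ is a node, and the child attached there has zero scaling.
\item Otherwise $q$ is the marked point $x_i$ for all $i\in B$. Indeed, a child at $q$ would have zero scaling, which is impossible in Case P and forces $|B|\geq2$ in Case Q.
\end{itemize}
When there is a child $Y'$ at $q$, we have $S_{Y'}=B$ and we know whether its scaling is zero, so the procedure continues. It determines $C_m$ up to isomorphism, and hence determines $m$ by \ref{M1}.
\end{proof}

\subsection{Regularity of the screen maps}

\begin{proposition}\label{prop:regular}
Let $m\in M$ and let $Y$ be a component of $C_m$. Then the rational map $\phi_Y$ on $M$ is regular at $m$, and $\phi_Y(m)=s_Y$.
\end{proposition}

\begin{proof}
Fix a coordinate $y$ on $Y$. We first extend it to nearby curves. On a suitable \'etale neighbourhood $(U,u)\to(M,m)$, the family $\pi:\sh C_U\to U$ has a section $p$ which lies in the smooth locus of $\pi$ and meets $C_m$ in $Y\setminus\{\infty_Y\}$. We shrink $U$ around $u$ whenever necessary.

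On each fiber, $\sh L=\sh O(p)$ is the pullback of $\sh O_{\pp^1}(1)$ under the retraction onto the component which meets $p$. So on each fiber it is globally generated, with $h^0=2$ and $h^1=0$. By cohomology and base change, $\pi_*\sh L$ is locally free of rank $2$ and commutes with base change. Write $y\circ r_Y=a/b$ for a basis $a,b$ of $H^0(C_m,\sh L|_{C_m})$, and lift $a,b$ to a basis of $\pi_*\sh L$. We obtain a morphism
\[
\tilde y=a/b:\sh C_U\to\pp^1
\]
which extends $y\circ r_Y$ and is an isomorphism on every smooth fiber. The function $e=(b/a)\circ x_\infty$ on $U$ vanishes at $u$. After replacing $b$ by $b-ea$, we also have $\tilde y\circ x_\infty=\infty$.

For $i\in S_Y$, the function $\tilde y_i=\tilde y\circ x_i$ is regular on $U$, with $\tilde y_i(u)=y_i$. Along $p$, the differential $d\tilde y$ generates $\omega_{\sh C_U/U}$. Hence $\sigma=\tilde\lambda\,d\tilde y$ along $p$, for a morphism $\tilde\lambda:U\to\pp^1$ with $\tilde\lambda(u)=\lambda$.

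On a smooth fiber $(\pp^1,z_1,\ldots,z_n,\infty,dz)$, the map $\tilde y$ is an automorphism which fixes $\infty$. So $z$ is an affine function of $\tilde y$, and its slope is $dz/d\tilde y=\tilde\lambda$. Therefore
\[
z_{ij}=\tilde\lambda\,(\tilde y_i-\tilde y_j)\qquad(i,j\in S_Y)
\]
on the preimage of $\Omega$, which is dense in the reduced scheme $U$. The pullback of $\phi_Y$ to $U$ is thus $[\,\tilde\lambda^{-1}:(\tilde y_i-\tilde y_j)\,]$ if $\lambda\neq0$, and $[\,(\tilde y_i-\tilde y_j)\,]$ if $\lambda=0$. In both cases it is regular at $u$ with value $s_Y$. Finally, a rational function on $M$ whose pullback is regular at $u$ is regular at $m$, because $\sh O_{M,m}\to\sh O_{U,u}$ is faithfully flat.
\end{proof}

\begin{corollary}\label{cor:ratios}
Let $m\in M$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If a component $Y$ of $C_m$ separates $a$ and $b$, then $z_{ij}/z_{ab}$ is regular at $m$, with value $y_{ij}/y_{ab}$, for all $i,j\in S_Y$. If moreover $Y$ has infinite scaling, then $1/z_{ab}$ is regular at $m$ and vanishes there.
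\item If no component of infinite scaling separates $i$ and $j$, then $z_{ij}$ is regular at $m$.
\end{enumerate}
\end{corollary}

\begin{proof}
In (b), the paths from $x_\infty$ to $x_i$ and to $x_j$ reach the same component $Y$ of finite scaling. So in both parts, each function is, up to sign, a ratio of two coordinates of $\phi_Y$ whose denominator is nonzero at $s_Y$.
\end{proof}

\section{The small resolutions}\label{sec:resolutions}

\subsection{Existence of the morphisms}
From now on, $\gamma$ denotes the morphism in either case, so in Case Q it is the map $\eta$ of Theorem \ref{thm:Q}.

\begin{proposition}\label{prop:morphism}
The identity of $\Omega$ extends to a morphism $\gamma:W\to M$. For each $w\in W$, the point $\gamma(w)$ is the unique point matched by $w$.
\end{proposition}

\begin{proof}
Let $\Gamma\subseteq W\times M$ be the closure of the diagonal copy of $\Omega$. Let $(w,m)\in\Gamma$, and let $Y$ be a component of $C_m$. The map $\phi_Y$ is regular at $w$ by \ref{W1}, and at $m$ by Proposition \ref{prop:regular}. Its two pullbacks to $\Gamma$ agree on $\Omega$, so $\phi_Y(w)=\phi_Y(m)=s_Y$. Thus $w$ matches $m$.

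By Lemma \ref{lem:rebuild}, the projective birational morphism $\Gamma\to W$ is injective. Since $W$ is smooth, it is an isomorphism by Zariski's Main Theorem.
\end{proof}

\subsection{The exceptional loci}
Call a stable curve \emph{forked} if some component has two children of infinite scaling.

\begin{proposition}\label{prop:iso}
If $C_m$ is not forked, then $\gamma$ is an isomorphism over a neighbourhood of $m$.
\end{proposition}

\begin{proof}
We must show that the rational map $\gamma^{-1}$ is regular at $m$. By \ref{W1}, it suffices to show that all the $f_\rho$, and in Case Q all the $g_S$, are regular at $m$.

Consider $f_\rho$. If no component of infinite scaling separates a pair $i\sim_\rho j$, then Corollary \ref{cor:ratios}(b) applies to every coordinate. Otherwise, let $Y$ be the component of infinite scaling nearest to the root which separates some pair $a\sim_\rho b$. Since $C_m$ is not forked, the components of infinite scaling lie on a single path starting at the root. So a pair $i\sim_\rho j$ either lies in $S_Y$ or is separated by no component of infinite scaling. By Corollary \ref{cor:ratios}, $1/z_{ab}$ is regular at $m$, and in either event so is $z_{ij}/z_{ab}$. Dividing the coordinates of $f_\rho$ by $z_{ab}$ shows that it is regular at $m$.

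Now consider $g_S$ in Case Q. Let $Y$ be the component farthest from the root such that $S\subseteq S_Y$. As the marked points are distinct, $Y$ separates some $a,b\in S$. Dividing by $z_{ab}$ and applying Corollary \ref{cor:ratios}(a) shows that $g_S$ is regular at $m$.
\end{proof}

\begin{proposition}\label{prop:small}
The exceptional locus of $\gamma$ has codimension at least $2$ in $W$.
\end{proposition}

\begin{proof}
Let $w$ be a point at which $\gamma$ is not a local isomorphism. By Proposition \ref{prop:iso}, $C_{\gamma(w)}$ is forked. By \ref{C2}, the root and one of its children then have infinite scaling. Choose $a,b$ separated by the root and $i,j$ separated by this child, and write
\[
\frac{t}{X_a-X_b}=\frac{1}{z_{ab}}=\frac{z_{ij}}{z_{ab}}\cdot\frac{1}{z_{ij}}.
\]
Since $f_{[n]}(w)$ is the screen of the root, $X_a-X_b$ does not vanish at $\beta(w)$. So the left side is a local equation of $\beta^*H$ at $w$. The root does not separate $i$ and $j$, so by Corollary \ref{cor:ratios}(a) both factors on the right are regular and vanish at $\gamma(w)$, hence at $w$. Thus $w$ is a singular point of $\beta^*H$. By Lemma \ref{lem:reduced}, the singular locus of this divisor has codimension at least $2$ in $W$.
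\end{proof}

We now know that $\gamma$ is a small resolution. To decide when it is an isomorphism, we prove the converse of Proposition \ref{prop:iso}.

\begin{proposition}\label{prop:fibers}
If $C_m$ is forked, then $\dim\gamma^{-1}(m)>0$.
\end{proposition}

\begin{proof}
Let $Y'$ and $Y''$ be two children of one component, both of infinite scaling. Choose a coordinate $y^Y$ on each component $Y$, with $\lambda=1$ when the scaling is finite. Let $N$ be the number of components and $h_Y$ the distance from $Y$ to the root. Let $d_Y$ be $h_Y-N$, $0$ or $h_Y$ according as $Y$ has infinite, finite or zero scaling. By \ref{C2}, $d_Y$ increases strictly from parent to child.

Given $c\in\cc^*$, put $c_{Y'}=c$ and $c_Y=1$ for $Y\neq Y'$, and define
\[
z_i(\epsilon)=\sum_{Y:\ i\in S_Y}c_Y\,\epsilon^{d_Y}\,y_i^Y .
\]
If $i,j\in S_Y$, the terms coming from the proper ancestors of $Y$ cancel in $z_i-z_j$, so
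\begin{equation}\label{eq:arc}
z_{ij}(\epsilon)=c_Y\,\epsilon^{d_Y}\bigl(y^Y_{ij}+O(\epsilon)\bigr).
\end{equation}
In Case Q every pair is separated by some component, so in both cases $z(\epsilon)\in\Omega$ for small $\epsilon\neq0$. Let $w_c\in W$ be the limit as $\epsilon\to0$. By \eqref{eq:arc}, $w_c$ matches $m$, and therefore $\gamma(w_c)=m$.

Choose $a<b$ separated by $Y'$ and $k<l$ separated by $Y''$. Let $\rho$ be the partition into $\{a,b\}$, $\{k,l\}$ and singletons. Since $d_{Y'}=d_{Y''}<0$, equation \eqref{eq:arc} gives
\[
f_\rho(w_c)=[\,0:c\,y^{Y'}_{ab}:y^{Y''}_{kl}\,].
\]
Hence the points $w_c$ are pairwise distinct.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:P} and \ref{thm:Q}]
By Propositions \ref{prop:morphism} and \ref{prop:small}, $\gamma:W\to M$ is a small resolution. By Propositions \ref{prop:iso} and \ref{prop:fibers}, its exceptional locus is exactly the preimage of the set of forked curves.

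A component of infinite scaling has $|S_Y|\geq2$, so for $n\leq3$ there are no forked curves and $\gamma$ is an isomorphism. For $n\geq4$, take a root with two children, all three of infinite scaling. Attach $2$ components of finite scaling to one child and $n-2$ to the other, each with one marked point. This curve is stable and forked, so $\gamma$ is not an isomorphism.
\end{proof}

\end{document}
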